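\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cs}{\mathbin{\#}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short disproof of the Thom conjecture in $\CP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Does a nonsingular surface $V_d\subset\CP^3$ of degree $d$ minimize $b_2$ among the simply connected $4$-manifolds in its homology class? Ruberman, Slapar and Strle showed that for $d\ge5$ it does not, and that $b_2$ can be lowered from about $d^3$ to about $3d^3/4$. We give a short proof of their theorem, in which everything happens inside one ball and no Seifert matrix is computed. The same proof lowers $b_2$ to about $2d^3/3$.
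\end{abstract}
\maketitle

\section{Introduction}

The Thom conjecture predicts that a nonsingular hypersurface $V_d\subset\CP^{n+1}$ of degree $d$ has the least middle Betti number in its homology class. The competitors are the smooth submanifolds $M$ that satisfy the conclusion of the Lefschetz theorem, namely that $(\CP^{n+1},M)$ is $n$-connected. Kronheimer and Mrowka \cite{km} proved the conjecture in $\CP^2$, while Freedman \cite{freedman} found counterexamples for every odd $n>1$ by ambient surgery.

In $\CP^3$ the Lefschetz condition says that $M$ is simply connected and that $H_2(M)\to H_2(\CP^3)$ is onto. Call a closed oriented submanifold with these two properties \emph{admissible}. The surface $V_d$ is admissible, and
\begin{equation}\label{E:Vd}
b_2(V_d)=d^3-4d^2+6d-2,\qquad \sigma(V_d)=-d(d^2-4)/3.
\end{equation}
Ruberman, Slapar and Strle \cite{rss} observed that $V_d$ is minimal for $d\le4$. Their main theorem provides smaller admissible representatives for all $d\ge5$, with $b_2\sim3d^3/4$ as $d\to\infty$. We prove it in the following stronger form.

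\begin{thm}\label{T:main}
For every $d\ge5$ there is an admissible $M_d\subset\CP^3$, homologous to $V_d$, with $b_2(M_d)<b_2(V_d)$. Moreover, there is a constant $C$ such that for any integer $k$ with $1\le k\le d^3/6-Cd^2$ one can arrange that
$$b_2(M_d)=b_2(V_d)-2k.$$
In particular, $b_2(M_d)$ can be made to grow as $3d^3/4$, and also as $2d^3/3$.
\end{thm}

The outline of the proof comes from \cite{rss}. One finds a Milnor fibre $F\subset V_d$ and classes in $H_2(F)$ on which the Seifert form vanishes, represents them by spheres after stabilizing, and does ambient surgery on the spheres. Two steps account for most of the work in \cite{rss}, and we avoid both.

The first is finding the classes. In \cite{rss} they come from the estimates of Baader, Feller, Lewark and Liechti \cite{bfll} for the topological slice genus of torus knots, which rest in part on computer calculation, together with a product formula for Seifert forms \cite{dk}. We note instead that the Seifert form is skew-symmetric wherever the intersection form vanishes, and that a skew-symmetric form vanishes on a subgroup of at least half the rank.

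The second is finding the surgery disks. The spheres in \cite{rss} come from Wall's theorems applied to the closed manifold $V_d$, so they may leave the Milnor fibre. The main lemma there brings them back by regular homotopies and separates the traces of these homotopies in $\CP^3$. We choose a singularity whose link bounds a contractible $4$-manifold. Wall's method then applies to $F$ itself, the spheres lie in the stabilized fibre from the start, and no homotopies are needed.

Apart from classical differential topology, the only input is the contractible manifold, which is due to Casson and Harer \cite{ch}.

\section{Basic properties}

Manifolds are smooth and oriented, diffeomorphisms preserve orientation, and homology has integer coefficients. We write $Q_N$ for the intersection form of $N$ and $H$ for that of $S^2\times S^2$. Let $B$ be the closed unit ball in $\C^3\subset\CP^3$. We first record the effect of changing $V_d$ inside $B$.

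\begin{proposition}\label{P:basic}
Suppose that $V_d$ meets $\partial B$ transversely in a homology sphere $\Sigma$ and that $F=V_d\cap B$ is simply connected. Write $V_d=R\cup_\Sigma F$. Then
\begin{equation}\label{E:sign}
|\sigma(V_d)-\sigma(F)|\le b_2(V_d)-b_2(F).
\end{equation}
If $F'\subset B$ is a compact simply connected submanifold with boundary $\Sigma$ that agrees with $F$ near $\partial B$, then $M=R\cup_\Sigma F'$ is admissible and homologous to $V_d$, and $b_2(V_d)-b_2(M)=b_2(F)-b_2(F')$.
\end{proposition}

\begin{proof}
As $\Sigma$ is a homology sphere, $Q_{V_d}=Q_R\oplus Q_F$ and $Q_M=Q_R\oplus Q_{F'}$. This gives both numerical statements. By van Kampen's theorem, $\pi_1(M)$ and $\pi_1(V_d)$ are both obtained from $\pi_1(R)$ by killing the image of $\pi_1(\Sigma)$, so $M$ is simply connected. Since $H_2(F)$ maps to zero in $H_2(\CP^3)$, the group $H_2(R)$ maps onto $H_2(\CP^3)$, and hence so does $H_2(M)$. Finally, $M$ and $V_d$ define the same class in $H_4(\CP^3,B)\cong H_4(\CP^3)$.
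\end{proof}

\section{A model manifold}\label{S:model}

Fix an odd integer $p$ with $3\le p\le d-2$. For a small $\veps>0$ put
$$f(z)=z_1^{p}+z_2^{p+1}+z_3^{p+2},\qquad F=f^{-1}(\veps)\cap B.$$
This is the Milnor fibre of $f$. It meets $\partial B$ transversely in a copy of the Brieskorn homology sphere $\Sigma(p,p+1,p+2)$, it is simply connected, and
$$b_2(F)=(p-1)p(p+1);$$
see \cite[\S\S5--9]{milnor-sing}. Its normal bundle in $\C^3$ is trivial, so it is spin. Thus $Q_F$ is even and unimodular.

\begin{proposition}\label{P:Vd}
There is a nonsingular surface $V_d$ of degree $d$, transverse to $\partial B$, such that $(B,V_d\cap B)$ is diffeomorphic to $(B,F)$.
\end{proposition}

\begin{proof}
Among the polynomials of degree at most $d$, those that define a nonsingular projective surface of degree $d$ are dense. Choose one close to $f-\veps$. Since $0$ is a regular value of $f-\veps$ on both $B$ and $\partial B$, the two zero sets in $B$ are ambient isotopic.
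\end{proof}

The next theorem is the reason for our choice of exponents.

\begin{theorem}[Casson--Harer \cite{ch}]\label{T:CH}
For odd $p\ge3$ and any $s\ge1$, the Brieskorn sphere $\Sigma(p,ps+1,ps+2)$ bounds a compact contractible smooth $4$-manifold.
\end{theorem}

Taking $s=1$, we obtain a contractible $Z$ with $\partial Z=\partial F$. Rokhlin's theorem for the closed spin manifold $F\cup-Z$ shows that $16$ divides $\sigma(F)$. Define integers $m,n\ge0$ by
$$|\sigma(F)|=16n,\qquad b_2(F)=2m+16n.$$
From now on we suppose that $k$ is an integer with
\begin{equation}\label{E:k}
1\le k\le\min\{m/2,\ m-3n\}.
\end{equation}
Then $Q_F$ is indefinite, and the classification of indefinite unimodular forms \cite[Chapter II]{mh} gives $Q_F\cong mH\oplus2nE$, where $E=\pm E_8$. Orient the $K3$ surface so that its form is $3H\oplus2E$, and form the connected sum
$$X=n\,K3\cs(m-3n-k)(S^2\times S^2),\qquad Q_X\cong(m-k)H\oplus2nE.$$
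Our aim is to replace $F$ by a copy of $Z\cs X$. This manifold is simply connected, with second Betti number $b_2(F)-2k$.

The surgery will take place in the $6$-manifold
$$\Omega=\{z\in\Int B:\re f(z)\le\veps\}.$$
It is contractible, by the homotopy $(t^{1/p}z_1,t^{1/(p+1)}z_2,t^{1/(p+2)}z_3)$ with $0\le t\le1$, which multiplies $f$ by $t$. Its boundary $\partial\Omega=\{z\in\Int B:\re f(z)=\veps\}$ contains $\Int F$ as a two-sided hypersurface.

Because $\Omega$ is contractible, disjoint $2$-cycles $a,b$ in $\partial\Omega$ have a linking number $\lk(a,b)$, the intersection number of $3$-chains that they bound in $\Omega$. These chains have odd dimension, so $\lk(a,b)=-\lk(b,a)$. The \emph{Seifert form} on $H_2(F)$ is $\theta(a,b)=\lk(a,b^+)$, where $b^\pm$ are the two push-offs of $b$ from $F$ in $\partial\Omega$. Since $\theta(b,a)=-\lk(a^+,b)=-\lk(a,b^-)$, it satisfies the usual identity
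\begin{equation}\label{E:seifert}
\theta(a,b)+\theta(b,a)=\lk(a,b^+-b^-)=\pm\,a\cdot b.
\end{equation}
This identity is all we need in order to choose the surgery classes.

\begin{lemma}\label{L:classes}
There is a splitting $Q_F\cong Q_X\oplus kH$, with standard bases $(x_i,y_i)$ for the $k$ copies of $H$, such that $\theta(x_i,x_j)=0$ for all $i,j\le k$.
\end{lemma}

\begin{proof}
Write the summand $mH$ of $Q_F$ as $L\oplus L^*$, where $L$ and $L^*$ are dual subgroups of rank $m$ on each of which $Q_F$ vanishes. By \eqref{E:seifert}, $\theta$ is skew-symmetric on $L$. Let $A\subset L$ be maximal among the subgroups on which $\theta$ vanishes. Maximality implies that $L/A$ is torsion free. Since $\theta(v,v)=0$ for $v\in L$, it also implies that
$$A=\{v\in L:\theta(v,A)=0\}.$$
Hence $\rk A\ge m-\rk A$, so $\rk A\ge m/2\ge k$.

Extend a basis of $A$ to a basis $x_1,\dots,x_m$ of $L$, and let $y_1,\dots,y_m$ be the dual basis of $L^*$. The pairs $(x_i,y_i)$ span mutually orthogonal copies of $H$. The orthogonal complement of the first $k$ of them is $(m-k)H\oplus2nE\cong Q_X$.
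\end{proof}

\section{Spherical classes}

We use two results of Wall. He states the first for closed manifolds, so we recall the standard argument, which allows a boundary.

\begin{theorem}[Wall \cite{wall1,wall2}]\label{T:Wall}\leavevmode
\begin{enumerate}
\item Let $N_0$ and $N_1$ be compact simply connected spin $4$-manifolds bounded by the same homology sphere. If $Q_{N_0}\cong Q_{N_1}$, then $N_0\cs\ell(S^2\times S^2)\cong N_1\cs\ell(S^2\times S^2)$ for some $\ell\ge1$.
\item Let $N$ be a closed simply connected $4$-manifold with $Q_N$ indefinite. Then diffeomorphisms of $N\cs(S^2\times S^2)$ realize all the isometries of $Q_N\oplus H$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
The closed spin manifold $N_0\cup-N_1$ has signature zero, so it bounds a spin $5$-manifold \cite{kirby}. View the latter as a cobordism rel boundary from $N_0$ to $N_1$, and make it simply connected by spin surgeries on circles. After handle trading \cite[\S8]{milnor-h} it has only $2$- and $3$-handles. The level between these is obtained from either $N_i$ by surgeries on null-homotopic circles, that is, by connected sum with $S^2$-bundles over $S^2$. The bundles are trivial because the level is spin. Their number is the same at both ends because $b_2(N_0)=b_2(N_1)$. One more stabilization ensures that $\ell\ge1$.
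\end{proof}

Apply (1) to $F$ and $Z\cs X\cs k(S^2\times S^2)$, and put $r=k+\ell$. To stabilize $F$ ambiently, take $\ell$ small disjoint $5$-balls in $\partial\Omega\setminus F$ near $F$. Place a copy of $S^2\times S^2=\partial(S^2\times D^3)$ in each, and join these copies to $F$ by thin disjoint tubes in $\partial\Omega$. The resulting manifold $F^s\cong F\cs\ell(S^2\times S^2)$ agrees with $F$ near $\partial B$, and its interior lies in $\partial\Omega$. Its Seifert form extends that of $F$ and is again denoted by $\theta$.

\begin{proposition}\label{P:spheres}
There is a diffeomorphism $Z\cs X\cs r(S^2\times S^2)\to F^s$ that takes the spheres $S^2\times\mathrm{pt}$ in the last $r$ summands to spheres $S_1,\dots,S_r$ with $\lk(S_i,S_j)=0$ for $i\ne j$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_k$ be as in Lemma \ref{L:classes}, and let $x_{k+1},\dots,x_r$ be the classes of $S^2\times\mathrm{pt}$ in the new summands of $F^s$. Each new class is carried by its own $5$-ball, and all the other $x_i$ are carried by the complement of that ball. Therefore $\theta(x_i,x_j)=0$ for all $i\ne j$.

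Put $Y=X\cs r(S^2\times S^2)$. By the choice of $\ell$ there is a diffeomorphism $\varphi\colon Z\cs Y\to F^s$. By Lemma \ref{L:classes} there is an isometry $\alpha$ from $H_2(Z\cs Y)=H_2(Y)$ to $H_2(F^s)$ that sends the $i$th class $[S^2\times\mathrm{pt}]$ to $x_i$. Since $r\ge2$, Theorem \ref{T:Wall}(2) gives a diffeomorphism $\psi$ of $Y$ inducing $\varphi_*^{-1}\alpha$. After an isotopy, $\psi$ is the identity on the ball where $Z$ is attached. Then $\varphi\circ(\mathrm{id}_Z\cs\psi)$ induces $\alpha$. The resulting spheres $S_i$ are disjoint and represent the $x_i$, so $\lk(S_i,S_j)=\theta(x_i,x_j)=0$.
\end{proof}

\section{Ambient surgery}

The spheres $S_i$ lie in the boundary of $\Omega$, and the interior of $\Omega$ misses $F^s$. We can therefore do the surgery just as in high-dimensional knot cobordism \cite{levine}.

\begin{theorem}\label{T:local}
If $k$ satisfies \eqref{E:k}, then there is a submanifold $F'\subset B$, diffeomorphic to $Z\cs X$, that agrees with $F$ near $\partial B$.
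\end{theorem}

\begin{proof}
Since $\Omega$ is contractible, general position gives properly immersed $3$-disks $D_i\subset\Omega$, transverse to $\partial\Omega$, with $\partial D_i=S_i$, whose intersections and self-intersections are finitely many interior transverse double points. The disks and $\Omega$ are simply connected, so the Whitney trick \cite{whitney}, \cite[\S6]{milnor-h} applies. It creates no new intersections, since $2+3<6$.

By adding a local double point if necessary, we give each $D_i$ an even number of self-intersections. These cancel in pairs, because the sign of a double point of a $3$-disk is reversed by exchanging the two sheets. For $i\ne j$ we have $D_i\cdot D_j=\lk(S_i,S_j)=0$, so the points of $D_i\cap D_j$ also cancel in pairs. Thus we may take the $D_i$ to be embedded and disjoint.

Frame $S_i$ in $\partial\Omega$ by its product framing in $F^s$, followed by the normal to $F^s$. As $\pi_2(\GL_3\R)=0$, this extends to a normal framing of $D_i$ in $\Omega$. The first two vectors thicken the $D_i$ to disjoint handles $D_i\times D^2$, each meeting $F^s$ exactly in a tubular neighborhood $S_i\times D^2$. Replace each $S_i\times D^2$ by $D_i\times S^1$ and round the corners to obtain $F'$. Surgery on $S^2\times\mathrm{pt}$ turns $S^2\times S^2$ into $S^4$, so $F'\cong Z\cs X$ by Proposition \ref{P:spheres}.
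\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Theorem \ref{T:local} and Propositions \ref{P:Vd} and \ref{P:basic} give an admissible $M_d$, homologous to $V_d$, with $b_2(M_d)=b_2(V_d)-2k$, whenever \eqref{E:k} holds for some odd $p$ with $3\le p\le d-2$.

For any $d\ge5$ we may take $p=3$. Then $2m+16n=24$, so $(m,n)$ is $(12,0)$ or $(4,1)$. In either case $k=1$ satisfies \eqref{E:k}. This proves the first assertion.

For the second, let $p$ be whichever of $d-2$ and $d-3$ is odd. Then $b_2(F)=d^3+O(d^2)$, so \eqref{E:Vd} and \eqref{E:sign} give $|\sigma(F)|=d^3/3+O(d^2)$. Hence
$$\frac m2=\frac{d^3}6+O(d^2),\qquad m-3n=\frac{13d^3}{48}+O(d^2).$$
As $13/48>1/6$, there is a constant $C$ such that \eqref{E:k} holds whenever $1\le k\le d^3/6-Cd^2$. For large $d$, the choice $k=\lfloor d^3/8\rfloor$ gives $b_2(M_d)\sim3d^3/4$, and $k=\lfloor d^3/6-Cd^2\rfloor$ gives $b_2(M_d)\sim2d^3/3$.
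\end{proof}

\noindent{\bf Remarks on the proof.}
The use of a Milnor fibre, of Wall's theorems, and of a model built from $K3$ and $S^2\times S^2$ is taken from \cite{rss}. Surgery along a subgroup on which the Seifert form vanishes is Levine's method \cite{levine}, and Saeki \cite{saeki} extended Levine's theory to homology $3$-spheres in $S^5$. What we add is the choice of a Casson--Harer singularity, which makes the problem local, and the count in Lemma \ref{L:classes}, which gives the constant $2/3$.

Working locally has a cost in low degrees. For the quintic our construction lowers $b_2$ from $53$ to $51$, whereas a remark following the main theorem of \cite{rss} records the value $45$.

\end{document}
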